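# Absence of l-bits in the presence of a single particle mobility edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact diagonalization suggests that interacting fermions in a quasiperiodic chain with a single particle mobility edge can be many-body localized, or can at least keep the integrals of motion of their localized orbitals. We prove that in the infinite chain not one of these integrals of motion survives. With a nearest neighbor interaction of any strength outside a countable set, no localized orbital can be dressed into a conserved operator that is quasi-local in operator norm, however slowly its tails decay. The best dressing of range $r$ is conserved only to accuracy of order $1/r$. At infinite temperature and low density $\rho$, every orbital loses a finite fraction of its memory within a time $1/\rho$. With an arbitrarily weak generic density interaction added, there are no nontrivial conserved operators with exponential tails at all.

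***Introduction:*** A many-body localized (MBL) system retains memory because it has local integrals of motion (LIOMs), or l-bits, which are dressed occupations of localized orbitals [1,2]. In random chains they have been constructed, with tails decaying in operator norm, under an assumption on level statistics or in the presence of weak links [3,4]. A quasiperiodic potential also allows localized and extended orbitals to coexist, as in the model of Ganeshan, Pixley and Das Sarma [5].

Modak and Mukerjee [6] diagonalized this model, their model II, on up to 16 sites and reported MBL despite the mobility edge. Li *et al.* [7] found a nonergodic metal in the same model. This was later pictured as a phase with a partial set of LIOMs, associated with the localized orbitals [8]. Further numerics [9] and experiment [10] followed.

Analytical arguments point both ways. A weak bath can be localized by the system it is coupled to [11]. On the other hand, extended states can supply the energy for hopping [12,13], and mobile bubbles can destroy localization [14]. These arguments are perturbative or heuristic (see [15] for the present status). Rigorous exclusions of conserved quantities have concerned strictly local densities [16]. It is elementary that extended orbitals forbid a *complete* set of LIOMs, since a single particle does not feel the interaction. That remark says nothing about the localized orbitals, each of which has a LIOM in the absence of interactions.

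In this work we show that interactions destroy all of these LIOMs, with no assumption of weak coupling. An extended particle can knock a localized one into another orbital of nearly the same energy, as in the picture of Ref. [12]. We prove that the exact amplitude for this process is nonzero, whereas a LIOM would force it to vanish. The use of scattering to constrain conservation laws is borrowed from field theory [17].

We consider spinless fermions on $\mathbb Z$ with

$$H=\sum_x\big[h_xn_x-c_x^\dagger c_{x+1}-c_{x+1}^\dagger c_x\big]+\sum_{|X|\ge2}V_Xn_X. \tag{1}$$

Here $n_X=\prod_{x\in X}n_x$ and $h_x=v(2\pi\alpha x+\phi)$, with $v$ real analytic and $\alpha$ Diophantine (for example the golden mean). We assume $\sup_x\sum_{X\ni x}|V_X|e^{\mu\,\mathrm{diam}X}<\infty$ for some $\mu>0$. The *nearest neighbor model* has interaction $VW$, where $W=\sum_xn_xn_{x+1}$. A subscript $k$, as in $H_k$, denotes restriction to the $k$-particle sector.

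Let $\gamma(z)$ be the Lyapunov exponent of $H_1$, and let $Z=\{E\in\mathbb R:\gamma(E)=0\}$. Our hypothesis is:

**(ME)** $Z$ has positive Lebesgue measure, and for almost every $\phi$ it contains no eigenvalue of $H_1$.

Model II is the nearest neighbor model with $v(\theta)=h(1-\cos\theta)/(1+\beta\cos\theta)$. Take $-1<\beta<0$ and $2\le h\le 2(1-\beta)/(1+\beta)$. The spectrum extends below $\min v=0$ and above $\max v=2h/(1-\beta)$, so $E_c=(h-2)/|\beta|$ lies between its ends. By Theorem 1.1 of Ref. [18], it is localized with $\gamma>0$ below $E_c$ and purely absolutely continuous (a.c.) above $E_c$. A fixed energy is almost surely not an eigenvalue, so (ME) holds. This range includes $h=8$ and $-0.95\le\beta\le-0.6$, where Ref. [6] reported MBL with a mobility edge.

Let $\delta_r(O)$ be the distance, in operator norm, from $O$ to the operators supported in $[-r,r]$. We call $O$ *quasi-local* if $\delta_r(O)\to0$, and say it has *exponential tails* if $\delta_r(O)\le Ce^{-cr}$. It is *conserved* if $O(t)=O$. Unless stated otherwise, $O$ is Hermitian and commutes with the particle number $N$.

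Write $\psi_a$ for the real normalized eigenfunctions of $H_1$, $\varepsilon_a$ for their energies and $n_a$ for their occupations. In the infinite temperature state of density $\rho$, define the return probability

$$C_a(t)=\frac{\langle n_a(t)n_a\rangle_\rho-\rho^2}{\rho(1-\rho)} .$$

**Theorem 1.** *Consider the nearest neighbor model and assume (ME). For almost every $\phi$, the following hold for all real $V$ outside a countable set.*

*(a) Every conserved quasi-local operator acts on the whole one-particle sector as multiplication by its vacuum expectation value.*

*(b) For every orbital $a$ there are an orbital $b\ne a$ and $c>0$ such that, for all $r\ge1$ and all $O$ supported in $[-r,r]$ with $\|O\|\le1$,*

$$\|(O-1)\psi_a\|+\|O\psi_b\|+r\,\|[H,O]\|\ge c. \tag{2}$$

*(c) For every orbital $a$ there are $c,t_0>0$, independent of $\rho$, such that $C_a(t)\le1-c\rho t$ whenever $t_0\le t\le1/\rho$.*

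Part (a) excludes even a single l-bit. An l-bit is a quasi-local $d$ with $[N,d]=-d$ and $dd^\dagger+d^\dagger d=1$, for which $d^\dagger d$ is conserved. But $d^\dagger d$ would equal $0$ on the vacuum and $1$ on the one-particle state $d^\dagger|0\rangle$.

**Theorem 2.** *Assume only that $Z$ has positive measure. Fix any $V$, any $\epsilon>0$ and any $\nu>\ln2$. Add to the nearest neighbor model the couplings $\epsilon e^{-\nu\,\mathrm{diam}X}\omega_X$ for $|X|\ge2$, with the $\omega_X$ independent and uniform on $[-1,1]$. For almost every $(\phi,\omega)$, every conserved operator with exponential tails is a multiple of the identity. The operator need not be Hermitian or conserve $N$.*

The added couplings leave $H_1$, and hence the mobility edge, unchanged.

***Single particle spectrum:*** We use four known facts.

**(S1)** $\gamma$ is continuous on $\mathbb C$ [19]. It is uniformly continuous because $\gamma(z)-\ln|z|\to0$ at infinity. Given $z_0$ and $\delta>0$, all solutions of $H_1u=zu$ with $z$ near $z_0$ obey [20]

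$$|u(x)|\le Ce^{(\gamma(z_0)+\delta)|x|}\big(|u(0)|+|u(1)|\big).$$

**(S2)** For $\mathrm{Im}\,z>0$, let $u_z^\pm$ be the solutions that decay at $\pm\infty$, with $u_z^\pm(0)=1$. They are analytic in $z$, and $|u_z^\pm(x)|=e^{\mp\gamma(z)x+o(|x|)}$ locally uniformly in $z$. This follows from unique ergodicity, since $\ln|u_z^\pm(1)|$ is continuous in $(z,\phi)$ with phase average $\mp\gamma(z)$.

**(S3)** For almost every $\phi$, the a.c. spectrum has essential support $Z$ and multiplicity two [21].

**(S4)** For almost every $\phi$, the spectrum in $\{\gamma>0\}$ is pure point, and $|\psi_a(x)|\le e^{-\gamma_a|x|+o(|x|)}$ there, with $\gamma_a=\gamma(\varepsilon_a)$ (Theorem 1.1 of Ref. [22]). The eigenvalues are simple and the spectrum has no isolated points. Hence each $\varepsilon_a$ is a limit of other eigenvalues.

Let $\mathbf u_z(x)\in\mathbb C^2$ collect the two solutions with data $(1,0)$ and $(0,1)$ at sites $0,1$. Let $R(E)$ be the $2\times2$ a.c. spectral density of $\delta_0,\delta_1$. By (S3) it is invertible for almost every $E\in Z$. A *wave packet* is

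$$f(x)=\int\mathbf u_E(x)\cdot F(E)\,dE,$$

where $F$ is bounded and supported on a set on which $R^{-1}$ is bounded. It lies in the a.c. subspace and has the bounded spectral density $F^\dagger R^{-1}F$. Time evolution multiplies $F$ by $e^{-iEt}$.

We will also use Rosenblum's lemma [23]. If $f$ has spectral density at most $m$ for a self-adjoint $A$, then

$$\int|\langle\chi,e^{-iAt}f\rangle|^2dt\le2\pi m\|\chi\|^2 . \tag{3}$$

***Inelastic scattering:*** Call a real normalized eigenvector $\psi_a$ of $H_k$ *$\kappa$-localized* if $\|n_x\psi_a\|\le Ce^{-\kappa|x|}$, where $0<\kappa\le\mu/2$. With $c^\dagger(f)=\sum_xf(x)c_x^\dagger$, define

$$J_af=c^\dagger(f)\psi_a,\qquad K_a=H_{k+1}J_a-J_a(H_1+\varepsilon_a).$$

Then $K_a\delta_x=c_x^\dagger U_x\psi_a$, where $U_x=\sum_{X\ni x}V_Xn_{X\setminus x}$. Each term of $U_x$ contains some $n_y$ with $|y|\ge|x|-\mathrm{diam}X$, so $\|K_a\delta_x\|\le Ce^{-\kappa|x|}$. Thus $K_a$ is trace class. By Pearson's theorem [23], the wave operators

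$$\Omega_a^\pm f=\lim_{t\to\pm\infty}e^{iHt}J_af_t,\qquad f_t=e^{-i(H_1+\varepsilon_a)t}f,$$

exist on wave packets and satisfy $e^{-iHt}\Omega_a^\pm f=\Omega_a^\pm f_t$. Since $f_t\to0$ weakly, $c(f_t)$ tends to zero on localized vectors. Hence the wave operators are isometric, and $\Omega_a^-$ and $\Omega_b^-$ have orthogonal ranges when $\psi_a\perp\psi_b$.

Take two orthogonal $\kappa$-localized eigenvectors of $H_k$, and put $\Delta=\varepsilon_a-\varepsilon_b$. Define

$$M(\zeta)=K_b^\dagger\big[J_a+G(\zeta)K_a\big],\qquad G(\zeta)=(\zeta-H_{k+1})^{-1}.$$

The entries of $K_b^\dagger J_a$ are $-\langle c_yU_x\psi_b,c_x\psi_a\rangle$ for $x\ne y$, and $\langle U_x\psi_b,(1-n_x)\psi_a\rangle$ for $x=y$. It follows that

$$|M_{xy}(\zeta)|\le C\big(1+1/\mathrm{Im}\,\zeta\big)e^{-\kappa(|x|+|y|)}.$$

Choose $E_0\in Z$ such that every neighborhood of $E_0$ meets $Z$ in positive measure. By (S1) there is $\ell>0$ such that solutions with $|z-E_0|\le2\ell$ grow at most like $e^{\kappa|x|/2}$. Let $I=(E_0-\ell,E_0+\ell)$, and let $D$ be the upper half disc over $I$. Choose $\Delta_0<\ell$ such that $Z\cap(Z-\Delta)\cap I$ has positive measure whenever $|\Delta|<\Delta_0$. These choices depend only on $H_1$ and $\kappa$. For $|\Delta|<\Delta_0$, the $2\times2$ matrix

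$$T(z)=\sum_{x,y}\mathbf u_{z+\Delta}(x)\,M_{xy}(\varepsilon_a+z)\,\mathbf u_z(y)^{\mathsf T} \tag{4}$$

is analytic in $D$. It is the inelastic amplitude continued to complex energy. We also regard it as a bilinear form $T[w,u]$ on solutions $w$ at energy $z+\Delta$ and $u$ at energy $z$.

**Lemma 1.** *Suppose $T\not\equiv0$ on $D$. Then there are wave packets $f,g$ with $S=\langle\Omega_b^+g,\Omega_a^-f\rangle\ne0$. If $\psi_a$ and $\psi_b$ are eigenvectors of a conserved quasi-local operator, their eigenvalues are equal.*

*Proof.* Let $f,g$ have amplitudes $F,F'$ supported in $I$ and $I+\Delta$, and let $g_t=e^{-i(H_1+\varepsilon_b)t}g$. By orthogonality we may replace $\Omega_b^+$ in $S$ by $\Omega_b^+-\Omega_b^-=i\int e^{iHt}K_be^{-i(H_1+\varepsilon_b)t}dt$. This gives

$$S=-i\sum_x\int dt\;\overline{g_t(x)}\,\langle K_b\delta_x,\Omega_a^-f_t\rangle. \tag{5}$$

On wave packets, $\Omega_a^-$ is the limit as $\eta\downarrow0$ of the contractions

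$$\Omega_\eta f=\eta\int_{-\infty}^0e^{\eta s}e^{iHs}J_af_s\,ds=J_af-i\int_{-\infty}^0e^{\eta s}e^{iHs}K_af_s\,ds .$$

By (3), the functions $t\mapsto\langle K_b\delta_x,\Omega_\eta f_t\rangle$ have $L^2$ norm at most $Ce^{-\kappa|x|}$. They converge pointwise as $\eta\downarrow0$, and therefore weakly in $L^2$. Also $t\mapsto g_t(x)$ has $L^2$ norm at most $C$. So the limit in $\eta$ can be taken outside (5).

Performing the $s$ integral gives

$$\langle K_b\delta_x,\Omega_\eta f_t\rangle=\int dE\,e^{-i(E+\varepsilon_a)t}\sum_yM_{xy}(\varepsilon_a+E+i\eta)\,\mathbf u_E(y)\cdot F(E).$$

Parseval's identity then yields

$$S=-2\pi i\lim_{\eta\downarrow0}\int F'(E+\Delta)^\dagger\,T_\eta(E)\,F(E)\,dE. \tag{6}$$

Here $T_\eta(E)$ is (4) at $z=E$, with the argument of $M$ shifted by $i\eta$.

The operators $K_{a}e^{3\kappa|x|/4}$ and $K_{b}e^{3\kappa|x|/4}$ are Hilbert–Schmidt. A resolvent sandwiched between Hilbert–Schmidt operators has nontangential boundary values in norm almost everywhere (Ref. [24], Sec. 6.1). The vectors $e^{-3\kappa|x|/4}\mathbf u_z(x)$ are analytic in $\ell^2$ across $I$ and $I+\Delta$. Hence, for almost every $E\in I$, $T$ has a nontangential limit $T(E)$, and $T_\eta(E)\to T(E)$.

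By the Luzin–Privalov theorem, an analytic function with zero nontangential limits on a set of positive measure vanishes identically. So some entry $T_{ij}(E)$ is nonzero almost everywhere on $I$. Choose a set $Y\subset Z\cap(Z-\Delta)\cap I$ of positive measure on which $R(E)^{-1}$, $R(E+\Delta)^{-1}$ and $\sup_{\eta<1}\|T_\eta(E)\|$ are bounded. Take $F=1_Ye_j$ and $F'(E+\Delta)=1_Y(T_{ij}/|T_{ij}|)e_i$. Then (6) gives $S=-2\pi i\int_Y|T_{ij}|\,dE\ne0$.

Finally, let $O$ be conserved and quasi-local, with eigenvalues $o_a,o_b$. Since $f_t\to0$ weakly, $\|[O,c^\dagger(f_t)]\|\to0$. Therefore $O\Omega_a^-f=o_a\Omega_a^-f$, and likewise $O\Omega_b^+g=o_b\Omega_b^+g$. Thus $(o_a-o_b)S=0$. ∎

***Integrals of motion:*** Let $\Pi_r$ project onto configurations with all particles in $[-r,r]$.

**Lemma 2.** *Let $O$ be quasi-local, with $O_j=0$ for all $j<k$. Then $\|O_k(1-\Pi_r)\|\le2\delta_r(O)$. In particular $O_k$ is compact, and a normalized eigenvector with eigenvalue $o\ne0$ obeys $\|(1-\Pi_r)\psi\|\le2\delta_r(O)/|o|$.*

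*Proof.* Let $O^{[r]}$ be a best approximant supported in $[-r,r]$. By averaging, we may take it Hermitian and number conserving. It preserves the configuration outside $[-r,r]$. When $j<k$ particles are inside, it acts as it does on $j$-particle states with an empty exterior, where its norm is at most $\delta_r$. Restoring $O-O^{[r]}$ adds another $\delta_r$. ∎

The next lemma is the central step. It proves that the amplitude is nonzero by continuing it to the energy at which the two particles simply exchange orbitals.

**Lemma 3.** *In the nearest neighbor model, fix an orbital $a$ and let $\kappa=\gamma_a/2$. For every orbital $b\ne a$ with $\varepsilon_b$ close enough to $\varepsilon_a$, we have $T\not\equiv0$ for all $V$ outside a discrete set.*

*Proof.* By (ME), $\gamma_a>0$. Using (S1), take $|\Delta|<\Delta_0$ so small that $|\gamma(z+\Delta)-\gamma(z)|<\gamma_a/2$ for all $z$. Then $\gamma_b>\kappa$, so both orbitals are $\kappa$-localized.

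Here $K_a=VWJ_a$, and $\psi_a,\psi_b$ do not depend on $V$. At fixed $z\in D$, therefore, $T[w,u]$ is real analytic in $V$ on all of $\mathbb R$. Its derivative at $V=0$ is

$$B[w,u]=\sum_x[w,\psi_b]_x\,[u,\psi_a]_x,\qquad [p,q]_x=p(x)q(x+1)-p(x+1)q(x).$$

It suffices to find $z\in D$ and solutions $w,u$ with $B[w,u]\ne0$.

Set $B(z)=B[u^-_{z+\Delta},u^+_z]$. By (S2), the exponential rates of the two solutions cancel up to an error $\gamma_a/2$. By (S4), the series then converges locally uniformly in the *whole* upper half plane. So $B(z)$ is analytic there, and it is enough to show that it is nonzero somewhere.

Take $z=\varepsilon_b+i\eta$, so that $z+\Delta=\varepsilon_a+i\eta$. Choose $x_b$ with $\psi_b(x_b)\ne0$. The vector

$$i\eta\,(z-H_1)^{-1}\delta_{x_b}/\psi_b(x_b)$$

converges to $\psi_b$ in $\ell^2$ as $\eta\downarrow0$. For $x\ge x_b$ it coincides with a multiple $u_\eta$ of $u_z^+$. Hence $u_\eta\to\psi_b$ pointwise, and $u_\eta$ is uniformly bounded on $x\ge0$. By (S1), $|u_\eta(x)|\le Ce^{(\gamma_b+\delta)|x|}$ on $x<0$.

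In the same way, a multiple $w_\eta$ of $u^-_{z+\Delta}$ converges pointwise to $\psi_a$. It is uniformly bounded on $x\le0$, and at most $Ce^{(\gamma_a+\delta)x}$ on $x>0$.

By (S4), the terms of $B[w_\eta,u_\eta]$ are bounded by $Ce^{-(\gamma_b-3\delta)x}$ for $x\ge0$ and by $Ce^{-(\gamma_a-3\delta)|x|}$ for $x<0$, uniformly in small $\eta$. For small $\delta$, dominated convergence gives

$$\lim_{\eta\downarrow0}B[w_\eta,u_\eta]=-\sum_x[\psi_a,\psi_b]_x^2. \tag{7}$$

The eigenvalue equations imply $[\psi_a,\psi_b]_x-[\psi_a,\psi_b]_{x-1}=\Delta\,\psi_a(x)\psi_b(x)$. If (7) vanished, $\psi_a$ and $\psi_b$ would therefore have disjoint supports. Their nonzero data on each bond would also be parallel, which is incompatible with disjoint supports. So (7) is strictly negative. ∎

*Proof of Theorem 1(a).* Exclude the discrete sets of Lemma 3 for all pairs $(a,b)$. Their union is countable.

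Let $O$ be conserved and quasi-local, and subtract its vacuum value. By Lemma 2, $O_1$ is compact, and it commutes with $H_1$. If $O_1\ne0$, it has an eigenvalue $o\ne0$ of finite multiplicity, whose eigenspace contains some $\psi_a$.

Every $\psi_b$ is an eigenvector of $O_1$, because the $\varepsilon_b$ are simple. By (S4) and Lemmas 1 and 3, infinitely many of them have eigenvalue $o$. This is a contradiction. ∎

***Lifetime of a dressed orbital:*** We next prove Theorem 1(b). Fix $a$, and use Lemmas 1 and 3 to choose $b$ and normalized wave packets $f,g$ such that

$$\Psi=\Omega_a^-f,\qquad\Phi=\Omega_b^+g,\qquad\sigma=|\langle\Phi,\Psi\rangle|>0.$$

As $t\to\infty$,

$$e^{iHt}\Psi=J_af_{-t}+o(1),\qquad e^{-iHt}\Phi=J_bg_t+o(1). \tag{8}$$

The function $A(t)=\langle\Phi,O(t)\Psi\rangle$ obeys $|A(t)-A(-t)|\le2t\|[H,O]\|$. Let $\chi_r$ be the indicator of $[-r,r]$, so that $\|[O,c^\dagger(f)]\|\le2\|\chi_rf\|$. Use the first relation in (8) to compare $A(-t)$ with $\langle\Phi,\Psi\rangle$, and the second to compare $A(t)$ with zero. The result is

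$$\sigma\le\|(O-1)\psi_a\|+\|O\psi_b\|+2t\|[H,O]\|+2\|\chi_rf_{-t}\|+2\|\chi_rg_t\|+o(1),$$

where the $o(1)$ term is independent of $O$ and $r$.

By (3), $\int(\|\chi_rf_{-t}\|^2+\|\chi_rg_t\|^2)\,dt\le Cr$. For a sufficiently large constant $\Lambda$, there is thus a time $t\in[\Lambda r,2\Lambda r]$ at which the last three terms sum to less than $\sigma/2$. This proves (2). ∎

The power of $r$ is optimal. The average of $n_a(s)$ over $0\le s\le\tau$ acts as $n_a$ on one-particle states, and its commutator with $H$ has norm at most $1/\tau$. By the Lieb–Robinson bound [25], it can be truncated to a range $r\propto\tau$ with exponentially small error. So no dressing improves on the order achieved by plain time averaging. For an l-bit with exponential tails, the left side of (2) would be exponentially small in $r$.

***Return probability:*** To prove Theorem 1(c), let $Q=n_a(t)-n_a$. Then

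$$\langle Q^2\rangle_\rho=2\rho(1-\rho)\,[1-C_a(t)].$$

Keep $\Psi$, $\Phi$ and $\sigma$ as above, and note that $n_aJ_af=J_af$ and $n_aJ_bg=0$. By (8), $n_ae^{iHs}\Psi\approx e^{iHs}\Psi$ for large $s$, while $n_ae^{-iH(t-s)}\Phi\approx0$ for large $t-s$. Hence there is a constant $s_0$ such that

$$\|Qe^{iHs}\Psi\|\ge|\langle e^{iHs}\Phi,Qe^{iHs}\Psi\rangle|\ge\sigma/2,\qquad s_0\le s\le t-s_0 .$$

Take $r=\lceil\Lambda/\rho\rceil$ with $\Lambda$ a large constant. For $t\le1/\rho$, the Lieb–Robinson bound gives $\delta_r(Q)\le Ce^{-c/\rho}$. Since $\rho\le1/t_0$, we may make $\rho$ small by taking $t_0$ large.

The operator $Q$ vanishes on the sectors with zero and one particle. Lemma 2 therefore gives $\|Q^{[r]}\Pi_re^{iHs}\Psi\|\ge\sigma/4$ on the same range of $s$. The vector $\Psi$ has bounded spectral density for $H_2$, by isometry and intertwining. Square this inequality, integrate over $s$, and apply (3) to each row of $Q^{[r]}\Pi_r$. For the Hilbert–Schmidt norm in the two-particle sector this gives

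$$\|Q^{[r]}\Pi_r\|_{\rm HS}^2\ge c\,(t-2s_0).$$

Each two-particle configuration in $[-r,r]$ has probability $\rho^2(1-\rho)^{2r-1}\ge c\rho^2$. All other configurations contribute nonnegatively to $\langle (Q^{[r]})^2\rangle_\rho$. Therefore

$$\langle Q^2\rangle_\rho\ge c\rho^2(t-2s_0)-Ce^{-c/\rho},$$

which proves the claim for large $t_0$. ∎

The bound also limits the memory at infinite time. The function $C_a(t)$ is the cosine transform of a probability measure, so its time average obeys $1-C_a(t)\le2(1-\overline C_a)$. Taking $t=1/\rho$ shows that $\overline C_a\le1-c/2$ for all small $\rho$. An arbitrarily dilute gas thus removes a fixed fraction of the memory that an isolated particle would keep forever.

***Generic interactions:*** We now prove Theorem 2. The couplings satisfy our assumption for any $\mu<\nu-\ln2$. We first show that three properties hold almost surely, for every $k$ and every rational $\kappa\le\mu/2$.

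*(i) The eigenvalues of $H_k$ are simple.* For $k=1$ this is standard. For $k\ge2$, condition on $\phi$ and on the couplings with $|X|<k$. Then $H_k$ is a fixed operator plus independent, absolutely continuous diagonal entries in the configuration basis. By the theorem of Jakšić and Last [26], the singular spectrum of such an operator is almost surely simple.

*(ii) Every $\kappa$-localized eigenvector has infinitely many others arbitrarily close to it in energy.* Fix a rational $C$ and a closed interval with rational ends. Consider the event that $H_k$ has a normalized eigenvector with energy in this interval and $\|n_x\psi\|\le Ce^{-\kappa|x|}$. Such vectors form a compact set, so the event is closed and hence measurable.

Lattice translations preserve the law of $(\phi,\omega)$. By Poincaré recurrence, when the event occurs, almost surely infinitely many of its translates occur too. The corresponding eigenvectors move off to infinity, so infinitely many of them are distinct.

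*(iii) $T\not\equiv0$ for every pair of $\kappa$-localized eigenvectors with $0<|\Delta|<\Delta_0$.* Condition on everything except the couplings with $|X|=k+1$. This fixes $H_k$ and a countable list of pairs. Fix one pair, a point $z\in D$, and nonzero solutions $w,u$.

Shifting finitely many of the remaining couplings by $s_X$ adds $\Sigma=\sum_Xs_X|X\rangle\langle X|$ to $H_{k+1}$. It replaces $K_{a,b}$ by $K_{a,b}+\Sigma J_{a,b}$. Since $G=G(\varepsilon_a+z)$ is a symmetric matrix, the resolvent identity shows that $T[w,u]$ changes by

$$q^{\mathsf T}\Sigma\,(1-G\Sigma)^{-1}p,\qquad p=(J_a+GK_a)u,\quad q=(J_b+GK_b)w. \tag{9}$$

Here $p$ and $q$ are functions of the configuration, and neither is zero. To see this, fix $X'$ with $\psi_a(X')\ne0$. On the configurations $X'\cup\{x\}$, $p$ equals $\pm u(x)\psi_a(X')$ plus a square summable function of $x$. But $u\notin\ell^2$, since $z$ is not real. The same argument applies to $q$.

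Join two configurations when $G_{XX'}\ne0$. This graph is connected, since otherwise $H_{k+1}$ would be block diagonal. Take a shortest path $X_0,\dots,X_m$, with $m\ge0$, from the support of $q$ to the support of $p$. By minimality, the coefficient of $s_{X_0}\cdots s_{X_m}$ in (9) is the single nonzero term

$$q(X_0)\,G_{X_0X_1}\cdots G_{X_{m-1}X_m}\,p(X_m).$$

Thus, from any starting values, $T[w,u]$ is a nonconstant real analytic function of some finite set of couplings.

Enumerate the couplings. Let $\mathcal A_n$ be the event that $T[w,u]$ is not identically zero as a function of the first $n$ of them. This event depends only on the other couplings. By Fubini's theorem, $T[w,u]\ne0$ almost surely on $\mathcal A_n$. The events $\mathcal A_n$ cover the whole space, which proves (iii).

Now let $O$ be conserved, Hermitian and number conserving, with exponential tails. Subtract its vacuum value. If $O\ne0$, let $k$ be the smallest integer with $O_k\ne0$.

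By Lemma 2, $O_k$ is compact. It shares with $H_k$ an eigenvector $\psi_a$ with eigenvalue $o\ne0$, and $\psi_a$ is $\kappa$-localized for some rational $\kappa$. By (i), the infinitely many eigenvectors supplied by (ii) are also eigenvectors of $O_k$. By (iii) and Lemma 1, they all have eigenvalue $o$. This contradicts compactness, so $O=0$.

For a general operator, decompose it into components of definite charge. Each is conserved and has exponential tails. The neutral component is a scalar, by the result just proved for its Hermitian and anti-Hermitian parts. For a charged component $A$, both $A^\dagger A$ and $AA^\dagger$ are scalars. One of them annihilates the vacuum, so $A=0$. ∎

***Discussion:*** We have shown that model II is not many-body localized in the l-bit sense when it has a mobility edge. Nor is it a nonergodic metal in which the localized orbitals keep quasi-local integrals of motion. Reference [6] suggested that the outcome depends on how robust the localized states are compared with the extended ones. In the infinite chain the existence of l-bits does not depend on this. Any extended band of positive measure destroys the l-bit of every orbital, however deep. The depth affects only the constants in Theorem 1, which may be very small, so the results are compatible with the behavior seen on 16 sites.

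The proofs use sectors with few particles, but the conclusions about operators apply at every filling. The commutator in (2) involves only the sites $|x|\le r+1$. It has the same norm in the half-filled sector of any sufficiently long open chain containing them.

The theorems also constrain LIOMs defined through the normalized Hilbert–Schmidt norm $\|\cdot\|_2$, which is the natural norm at infinite temperature. On $2r+1$ sites, $\|A\|\le2^{r+1/2}\|A\|_2$. Tails of size $e^{-r/\xi}$ in that norm, with $\xi<1/\ln2$, therefore sum to exponential tails in operator norm, and Theorems 1(a) and 2 apply. This is the range of $\xi$ in which the avalanche argument allows stable MBL [27].

Several questions remain open. We have not excluded Hilbert–Schmidt LIOMs with longer tails, and we have not proved thermalization. For the pure nearest neighbor model, we have not excluded conserved operators that act trivially on one-particle states, and we do not know whether the exceptional set contains any $V$ other than zero. The slowly varying potential of Ref. [6] (model I) is not of the form assumed here.

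**References**

[1] D. M. Basko, I. L. Aleiner and B. L. Altshuler, Ann. Phys. **321**, 1126 (2006).

[2] M. Serbyn, Z. Papić and D. A. Abanin, Phys. Rev. Lett. **111**, 127201 (2013); D. A. Huse, R. Nandkishore and V. Oganesyan, Phys. Rev. B **90**, 174202 (2014).

[3] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).

[4] D. S. Borgnia *et al.*, arXiv:2612.43760.

[5] S. Ganeshan, J. H. Pixley and S. Das Sarma, Phys. Rev. Lett. **114**, 146601 (2015).

[6] R. Modak and S. Mukerjee, Phys. Rev. Lett. **115**, 230401 (2015); arXiv:1503.07620.

[7] X. Li, S. Ganeshan, J. H. Pixley and S. Das Sarma, Phys. Rev. Lett. **115**, 186601 (2015).

[8] X. Li *et al.*, arXiv:1602.01849; D.-L. Deng *et al.*, arXiv:1612.00976.

[9] R. Modak, S. Ghosh and S. Mukerjee, Phys. Rev. B **97**, 104204 (2018).

[10] T. Kohlert *et al.*, Phys. Rev. Lett. **122**, 170403 (2019).

[11] R. Nandkishore, Phys. Rev. B **92**, 245141 (2015).

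[12] L. Fleishman and P. W. Anderson, Phys. Rev. B **21**, 2366 (1980).

[13] R. Nandkishore and A. C. Potter, Phys. Rev. B **90**, 195115 (2014).

[14] W. De Roeck, F. Huveneers, M. Müller and M. Schiulaz, Phys. Rev. B **93**, 014203 (2016).

[15] Y.-T. Tu, Z.-J. Li and S. Das Sarma, arXiv:2608.00157.

[16] N. Shiraishi, arXiv:1803.02637; W. De Roeck, A. Hannani and R. Mehta, arXiv:2612.44921.

[17] S. Parke, Nucl. Phys. B **174**, 166 (1980).

[18] Y. Wang, X. Xia, J. You, Z. Zheng and Q. Zhou, arXiv:2110.00962.

[19] J. Bourgain and S. Jitomirskaya, J. Stat. Phys. **108**, 1203 (2002).

[20] A. Furman, Ann. Inst. H. Poincaré Probab. Statist. **33**, 797 (1997).

[21] B. Simon, Commun. Math. Phys. **89**, 227 (1983); P. Deift and B. Simon, *ibid.* **90**, 389 (1983).

[22] L. Ge and S. Jitomirskaya, arXiv:2612.25132.

[23] M. Reed and B. Simon, *Methods of Modern Mathematical Physics III* (Academic Press, 1979), Sec. XI.3.

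[24] D. R. Yafaev, *Mathematical Scattering Theory: General Theory* (AMS, 1992).

[25] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972).

[26] V. Jakšić and Y. Last, Duke Math. J. **133**, 185 (2006).

[27] W. De Roeck and F. Huveneers, Phys. Rev. B **95**, 155129 (2017).
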